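\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DontPrintSemicolon

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\polylog}{\mathsf{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\akc}{\textsc{Asymmetric $k$-center}}
\newcommand{\greedy}{\textbf{Greedy}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Optimal FPT Approximation for Asymmetric $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the \akc{} problem, distances obey the triangle inequality but need not be symmetric, and we must choose $k$ centers from which all $n$ points can be reached within the smallest possible radius. In polynomial time the problem has an $O(\log^* k)$-approximation, and under a standard assumption it has no constant factor approximation. We determine its approximability in fixed-parameter tractable (FPT) time. We give a deterministic $2$-approximation algorithm with running time $2^{O(k)}\cdot\poly(n)$ and a randomized one with running time $e^k\cdot\poly(n)$. No FPT algorithm has a smaller ratio unless $\mathsf{FPT}=\mathsf{W}[2]$, even for symmetric distances. The deterministic algorithm also handles uniform soft capacities, lower bounds and color constraints. For asymmetric distances we further obtain an FPT $(2+\eps)$-approximation for the sum of the cluster radii, and an FPT $(4+\eps)$-approximation for every monotone symmetric norm of the radii.

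Our running time is nearly optimal as well. Under the randomized Exponential Time Hypothesis, every constant factor approximation for \akc{} needs time $2^{k/\polylog(k)}$.
\end{abstract}

\section{Introduction}

The $k$-center problem is one of the basic problems of clustering and facility location. The input is a set $V$ of $n$ points, a distance function $d$ and an integer $k$. We must choose a set $S\subseteq V$ of $k$ {\em centers} that minimizes $\max_{v\in V}\min_{s\in S}d(s,v)$. When $d$ is a metric, the problem is well understood: there are simple $2$-approximation algorithms~\cite{Gon85,HS85}, and any better ratio is $\mathsf{NP}$-hard to achieve~\cite{HN79}. However, many natural distances satisfy the triangle inequality without being symmetric. Travel times in a city with one-way streets are an example, as are the shortest path distances of any strongly connected directed graph. The resulting problem is called \akc.

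The algorithms for metrics use the fact that any point of an optimal cluster can replace its center at the price of doubling the radius. This fails without symmetry, since a point may be unable to reach anything else in its cluster. Panigrahy and Vishwanathan~\cite{PV98} gave an $O(\log^* n)$-approximation algorithm for \akc, and Archer~\cite{Arc01} improved the ratio to $O(\log^* k)$. Chuzhoy et al.~\cite{CGH05} then showed that the iterated logarithm is inherent. No polynomial time algorithm has ratio better than $\log^* n-O(1)$ unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\log\log n})$.

In this paper we ask what asymmetry costs when the number of centers is a parameter. An algorithm is {\em fixed-parameter tractable} (FPT) if it runs in time $g(k)\cdot\poly(n)$ for some computable function $g$. The reduction from \textsc{Dominating Set} shows that no FPT algorithm has a ratio below $2$ unless $\mathsf{FPT}=\mathsf{W}[2]$, even for metrics (see, e.g.,~\cite{Fel19,GJ23}). To the best of our knowledge, no FPT ratio better than Archer's $O(\log^* k)$ was known for general asymmetric distances. Our first result closes this gap: ratio $2$ can be achieved in time single-exponential in $k$. Thus the symmetric and asymmetric problems have the same FPT approximation threshold.

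We then consider clusters with different radii, where the objective is the sum of the radii or some other norm of them. For each such objective we obtain a constant ratio in FPT time. Our last result shows that the exponential dependence on $k$ cannot be reduced by much, however large a constant ratio we are willing to accept.

\subsection{Our Results and Techniques}

Let $R$ be the optimal radius, and say that $u$ {\em covers} $v$ if $d(u,v)\le R$. The algorithm of~\cite{PV98} computes a greedy cover of $V$, then a greedy cover of that cover, and so on. Each round shrinks the cover and adds $R$ to the radius, and about $\log^* n$ rounds are needed to bring the size down to $O(k)$. Archer~\cite{Arc01} accelerates this process by covering the centers of a fractional solution.

We use only one round. The optimal centers $o_1,\ldots,o_k$ are themselves points of $V$, so {\em any} cover $T$ of $V$ contains, for each $j$, a point $a_j$ that covers $o_j$. The points $a_1,\ldots,a_k$ then reach all of $V$ within distance $2R$. The rest of $T$ can be discarded, and there is no need to cover $T$ at all. A greedy cover has $O(k\log n)$ points, so trying all its $k$-subsets already gives an FPT $2$-approximation, with running time $2^{O(k\log k)}\cdot\poly(n)$.

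Removing the $\log k$ from the exponent takes a second step. We compute $O(\log n)$ sets of size $2k$ such that each point is covered by at least half of them. One of these sets covers half of the optimal centers, another covers half of the remaining ones, and so on. The number of points to be selected halves in every round, and this keeps the total number of choices single-exponential.

\begin{theorem}\label{thm:main}
\akc{} has a deterministic $2$-approximation algorithm with running time $2^{O(k)}\cdot\poly(n)$. It also has a randomized $2$-approximation algorithm with running time $e^k\cdot\poly(n)$ that succeeds with probability at least $1-e^{-n}$.
\end{theorem}

In particular, ratio $2$ is achievable in polynomial time when $k=O(\log n)$. The deterministic algorithm finds a separate substitute for each optimal center and never changes the clusters. It therefore works under constraints on the clusters too, as made precise by the next theorem. The notion of a clustering is defined in Section~\ref{sec:prelim}.

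\begin{theorem}\label{thm:list}
Given $(V,d)$ and $k$, one can compute deterministically, in time $2^{O(k)}\cdot\poly(n)$, a list $\cL$ of multisets of $k$ points with the following property. For every clustering $(C_j,o_j)_{j\in[k]}$, of radius $R$ say, some member of $\cL$ can be ordered as $a_1,\ldots,a_k$ so that $d(a_j,v)\le 2R$ for all $j\in[k]$ and $v\in C_j$.
\end{theorem}

A new difficulty appears when the optimal radii differ. The center of a small cluster may be covered only by a much larger cluster, and then the substitute that we find for it may be much too far away. We handle this by treating the clusters in decreasing order of radius. Before looking for a substitute for a center, we delete all points in the balls that we have built for much larger clusters. If the center survives, we can find a nearby substitute, because the surviving points have a cover by small balls. If it does not survive, it lies in one of our balls, which we enlarge. The step of guessing which constructed ball meets an optimal cluster, and enlarging that ball, is also used for capacitated clustering in metrics by Bandyapadhyay, Lochet and Saurabh~\cite{BLS23} and by Jaiswal, Kumar and Yadav~\cite{JKY24}.

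\begin{theorem}\label{thm:norm}
For asymmetric distances and $0<\eps\le 1/2$, there is a deterministic $(2+\eps)$-approximation algorithm for minimizing the sum of the radii of $k$ clusters. For every monotone symmetric norm of the radii there is a deterministic $(4+\eps)$-approximation algorithm. Both run in time $2^{O(k\log(k/\eps))}\cdot\poly(n)$.
\end{theorem}

We do not claim that the ratios in Theorem~\ref{thm:norm} are the best possible.

Finally, we prove a lower bound on the running time. We use the layered construction of Chuzhoy et al.~\cite{CGH05}, in which each layer is an instance of hypergraph vertex cover. For our purpose every layer must have nearly linear size. We build such layers from the quasi-linear PCP of Bafna, Minzer and Vyas~\cite{BMV25}.

\begin{theorem}\label{thm:hard}
Assume the randomized Exponential Time Hypothesis. For every constant $\alpha\ge1$ there is a constant $c$ such that no algorithm, deterministic or randomized, approximates \akc{} within a factor $\alpha$ in time $2^{k/\log^c k}\cdot\poly(n)$.
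\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}

An instance consists of a set $V$ of $n\ge2$ points, an integer $1\le k\le n$, and a function $d:V\times V\to\mathbb{Q}_{\ge0}$ such that $d(v,v)=0$ and $d(u,w)\le d(u,v)+d(v,w)$ for all $u,v,w\in V$. We write $[k]=\{1,\ldots,k\}$ and $B(u,r)=\{v\in V: d(u,v)\le r\}$. A set $S$ {\em $r$-covers} a point $v$ if $v\in B(u,r)$ for some $u\in S$, and it $r$-covers a set if it $r$-covers all its points. We use the triangle inequality in the following form:
\begin{equation}\label{eq:tri}
o\in B(a,r)\quad\Longrightarrow\quad B(o,r')\subseteq B(a,r+r').
\end{equation}

A {\em clustering} $(C_j,o_j)_{j\in[k]}$ is a partition of $V$ into parts $C_1,\ldots,C_k$ together with centers $o_1,\ldots,o_k\in V$. Parts may be empty and centers may coincide. Its {\em radius} is the least $R\ge0$ such that $C_j\subseteq B(o_j,R)$ for all $j$. This is one of the at most $n^2$ values taken by $d$. \akc{} asks for a clustering of minimum radius.

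In the norm version we choose $k$ balls whose union is $V$, and minimize $f(r_1,\ldots,r_k)$, where the $r_j$ are their radii. Here $f$ is a norm on $\mathbb{R}^k$ that is invariant under permutations of the coordinates and is nondecreasing in each coordinate on $\mathbb{R}^k_{\ge0}$. It is given by an evaluation oracle. The sum of radii is the case of the $L_1$ norm.

Given weights $w:V\to\mathbb{Z}_{\ge0}$, the procedure $\greedy(w,r,s)$ starts with $S=\emptyset$ and performs $s$ steps. Each step adds to $S$ a point $u\in V$ that maximizes the weight of the points of $B(u,r)$ not yet $r$-covered by $S$. It has the following standard guarantee.

\begin{lemma}\label{lem:greedy}
Suppose that some set of at most $k$ points $r$-covers all points of positive weight. Then the points that are not $r$-covered by $\greedy(w,r,s)$ have total weight at most $e^{-s/k}\,w(V)$.
\end{lemma}
\begin{proof}
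At every step, one of the $k$ balls contains at least a $1/k$ fraction of the uncovered weight. So the uncovered weight at the end is at most $(1-1/k)^s\,w(V)$. \qed
\end{proof}

To bound running times we use the inequality
\begin{equation}\label{eq:exp}
x^h\le h!\,e^x\qquad\text{for all real $x\ge0$ and integers $h\ge1$},
\end{equation}
which follows from the power series of $e^x$. We write $\log$ for the binary logarithm.

\subsection{Related Work}

G{\o}rtz and Wirth~\cite{GW06} gave an $O(\log^* n)$-approximation for \akc{} with opening costs and a budget. They also showed that the asymmetric $k$-supplier problem, in which potential centers need not be served, is inapproximable in polynomial time. Balcan, Haghtalab and White~\cite{BHW20} solve \akc{} exactly on $2$-perturbation resilient instances. Katsikarelis, Lampis and Paschos~\cite{KLP19} study structural parameters such as treewidth, and allow asymmetric edge weights. For metrics, parameterized approximation of $k$-center has been studied in graphs of low highway dimension~\cite{Fel19}, under constraints on the clusters~\cite{GJ23}, and with capacities and general norms~\cite{DLP25}. Handling constraints through a list of candidate center sets, as in Theorem~\ref{thm:list}, follows Ding and Xu~\cite{DX20} and Goyal and Jaiswal~\cite{GJ23}. The sum of radii in metrics has an FPT approximation scheme~\cite{GGY26}, and a polynomial time one has appeared very recently~\cite{PTAS26}. We know of no earlier constant factor approximation for the sum of radii of $k$ clusters under asymmetric distances.

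Section~\ref{sec:center} proves Theorems~\ref{thm:main} and~\ref{thm:list}. Section~\ref{sec:norm} treats general norms and proves Theorem~\ref{thm:norm}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{The $k$-Center Objective}\label{sec:center}

We begin with the deterministic algorithm. Let $m=\lceil4\log n\rceil$. Define $k_0=k$, and for $i\ge1$ let
\[
k_i=\lfloor k_{i-1}/2\rfloor,\qquad s_i=k_{i-1}-k_i=\lceil k_{i-1}/2\rceil .
\]
Let $h=\lfloor\log k\rfloor+1$, which is the first index with $k_h=0$. Then $s_1,\ldots,s_h$ are positive, their sum is $k$, and $s_i\le k/2^{i-1}$.

Algorithm~\ref{alg:list} takes a guess $R$ of the radius. It first builds $m$ sets $S_1,\ldots,S_m$, which we call {\em batches}. Each batch is a greedy partial cover with at most $2k$ points. After choosing a batch, we double the weight of every point that it misses, so that later batches favor these points. This is the usual multiplicative weights rule~\cite{AHK12}. The algorithm then lists all ways of drawing $s_1$ points from one batch, $s_2$ points from one batch, and so on. The same batch and the same point may be used repeatedly.

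\begin{algorithm}[ht]
\caption{Computing the candidate list $\cL_R$.}\label{alg:list}
{\bf Input:} $(V,d)$, the parameter $k$ and a radius $R$.\;
Set $w(v):=1$ for all $v\in V$.\;
\For{$t=1,\ldots,m$}{
  $S_t:=\greedy(w,R,2k)$.\;
  Double $w(v)$ for every point $v$ that is not $R$-covered by $S_t$.\;
}
Set $\cL_R:=\emptyset$.\;
\For{every sequence $(t_1,\ldots,t_h)\in[m]^h$}{
  \For{every $(F_1,\ldots,F_h)$ where $F_i$ is a multiset of $s_i$ points of $S_{t_i}$}{
    Add the multiset union of $F_1,\ldots,F_h$ to $\cL_R$.\;
  }
}
{\bf Output} $\cL_R$.\;
\end{algorithm}

\subsection{Analysis}

Call $R$ {\em feasible} if some set of at most $k$ points $R$-covers $V$. We first show that no point is missed by many batches.

\begin{lemma}\label{lem:half}
If $R$ is feasible, then every point is $R$-covered by at least $m/2$ of the batches $S_1,\ldots,S_m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:greedy}, each batch misses at most an $e^{-2}$ fraction of the current weight. So each iteration multiplies the total weight by at most $1+e^{-2}<2^{1/4}$. Since $n\le2^{m/4}$, the final total weight is at most $n\cdot2^{m/4}\le2^{m/2}$. A point that is missed by $\mu$ batches has final weight $2^\mu$, and hence $\mu\le m/2$. \qed
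\end{proof}

The next lemma is the main property of the list. It holds for every sequence of $k$ points, so it applies to the optimal centers although we do not know them.

\begin{lemma}\label{lem:match}
Let $R$ be feasible and let $o_1,\ldots,o_k\in V$ be arbitrary. Then some member of $\cL_R$ can be ordered as $a_1,\ldots,a_k$ so that $d(a_j,o_j)\le R$ for all $j\in[k]$.
\end{lemma}
\begin{proof}
We define the points $a_j$ in $h$ rounds. Before round $i$, let $J$ be the set of indices for which $a_j$ is still undefined. We maintain that $|J|=k_{i-1}$, which is true for $i=1$.

By Lemma~\ref{lem:half}, there are at least $|J|\,m/2$ pairs $(j,t)\in J\times[m]$ such that $S_t$ $R$-covers $o_j$. Some batch $S_{t_i}$ therefore occurs in at least $\lceil|J|/2\rceil=s_i$ of these pairs. Choose exactly $s_i$ indices $j\in J$ such that $S_{t_i}$ $R$-covers $o_j$. For each of them choose $a_j\in S_{t_i}$ with $d(a_j,o_j)\le R$, and let $F_i$ be the multiset of these $s_i$ points. This leaves $k_i$ undefined indices.

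After round $h$ all the $a_j$ are defined. Algorithm~\ref{alg:list} adds the union of $F_1,\ldots,F_h$ to $\cL_R$. \qed
\end{proof}

\begin{lemma}\label{lem:size}
For every $R$, Algorithm~\ref{alg:list} runs in time $2^{O(k)}\cdot\poly(n)$.
\end{lemma}
\begin{proof}
All weights are at most $2^m=\poly(n)$, so the batches are computed in polynomial time. By~\eqref{eq:exp}, the number of sequences $(t_1,\ldots,t_h)$ is $m^h\le h!\,e^m=2^{O(k)}\cdot\poly(n)$.

Fix such a sequence. For $1\le s\le k$, a set of at most $2k$ points has at most $\binom{2k+s-1}{s}\le(3ek/s)^s$ multisets of size $s$. The function $s\mapsto(3ek/s)^s$ is increasing on $(0,3k]$, and $s_i\le k/2^{i-1}$. So the number of choices of $(F_1,\ldots,F_h)$ is at most
\[
\prod_{i\ge0}\left(3e\cdot2^i\right)^{k/2^i}=(3e)^{2k}\cdot2^{2k},
\]
where we used $\sum_{i\ge0}2^{-i}=\sum_{i\ge0}i\,2^{-i}=2$. \qed
\end{proof}

We can now prove Theorem~\ref{thm:list}. Let $\cL$ be the union of the lists $\cL_R$ over all values $R$ taken by $d$. By Lemma~\ref{lem:size} it is computed in the stated time. Consider a clustering $(C_j,o_j)_{j\in[k]}$ of radius $R$. Its centers show that $R$ is feasible. Lemma~\ref{lem:match} gives a member $a_1,\ldots,a_k$ of $\cL_R$ with $o_j\in B(a_j,R)$ for all $j$. By~\eqref{eq:tri},
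\[
C_j\subseteq B(o_j,R)\subseteq B(a_j,2R)\qquad\text{for all }j\in[k],
\]
as required. For the deterministic part of Theorem~\ref{thm:main}, we evaluate every member of $\cL$ by assigning each point to its nearest center, and return the best one.

\subsection{Improving the Running Time to $e^k$ by Randomization}

The randomized algorithm draws all $k$ centers independently from one distribution. For a value $R$ taken by $d$, we use linear programming to look for a probability distribution $p$ on $V$ such that
\begin{equation}\label{eq:lp}
\sum_{u:\,d(u,v)\le R}p(u)\ge\frac1k\qquad\text{for every }v\in V.
\end{equation}
This is the usual fractional covering relaxation, scaled by $1/k$. If $R$ is feasible, then the uniform distribution on an $R$-cover with at most $k$ points is a solution. For each $R$ for which~\eqref{eq:lp} has a solution, we make $\lceil ne^k\rceil$ independent trials, each of which draws $k$ independent samples from $p$. We return the best set of centers found in any trial.

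The analysis rests on the fact that a collection of sets is hardest to hit when the sets are disjoint.

\begin{lemma}\label{lem:coupon}
Let $A_1,\ldots,A_k\subseteq V$ satisfy $p(A_j)\ge1/k$ for all $j$. With probability at least $k!/k^k\ge e^{-k}$, a sequence of $k$ independent samples from $p$ meets every $A_j$.
\end{lemma}
\begin{proof}
For $0\le j\le k$, let $g(j,s)$ be the probability that $s$ independent uniform draws from $[k]$ include each of $1,\ldots,j$. For $j\ge1$ let $\Delta(j,s)=g(j-1,s)-g(j,s)$. Conditioning on the first draw gives, for $j,s\ge1$,
\begin{equation}\label{eq:rec}
g(j,s)=g(j,s-1)+\frac jk\,\Delta(j,s-1).
\end{equation}
By symmetry, $\Delta(j,s)$ is the probability that $1$ is not drawn while each of $2,\ldots,j$ is drawn. It is therefore nonnegative and nonincreasing in $j$. It follows that
\begin{equation}\label{eq:convex}
g(j-x,s)\ge g(j,s)+x\,\Delta(j,s)\qquad\text{for all integers }0\le x\le j.
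\end{equation}

We show by induction on $s$ that any $j$ of the sets are all met by $s$ samples from $p$ with probability at least $g(j,s)$. This is clear if $s=0$ or $j=0$. Otherwise, let $x$ be the number of these $j$ sets that contain the first sample, so that $\mathbb{E}[x]\ge j/k$. By induction,~\eqref{eq:convex} and~\eqref{eq:rec}, the probability that all $j$ sets are met is at least
\[
\mathbb{E}\big[g(j-x,s-1)\big]\ge g(j,s-1)+\frac jk\,\Delta(j,s-1)=g(j,s).
\]
Finally, $g(k,k)=k!/k^k$, which is at least $e^{-k}$ by~\eqref{eq:exp}. \qed
\end{proof}

Let $R$ be the optimal radius and $o_1,\ldots,o_k$ the optimal centers. Apply Lemma~\ref{lem:coupon} to the sets $A_j=\{u:d(u,o_j)\le R\}$. With probability at least $e^{-k}$, the samples of a trial $R$-cover all the $o_j$, and then they $2R$-cover $V$ by~\eqref{eq:tri}. The probability that all trials fail is at most $(1-e^{-k})^{ne^k}\le e^{-n}$. This completes the proof of Theorem~\ref{thm:main}.

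\subsection{Constrained Versions}

Theorem~\ref{thm:list} gives a $2$-approximation under any constraint that depends only on the unordered partition, provided that we can compute a best feasible partition for a given multiset of centers. Here is a concrete case. It includes uniform soft capacities and uniform lower bounds.

\begin{corollary}
Suppose that each point has a color. We are given lower and upper bounds on the size of a cluster and, for each color, on the number of points of that color in a cluster. The same bounds apply to all $k$ clusters, and clusters may share a center. The minimum radius of a clustering that obeys the bounds can be $2$-approximated in time $2^{O(k)}\cdot\poly(n)$.
\end{corollary}
\begin{proof}
Fix a member $a_1,\ldots,a_k$ of $\cL$ and a value $r$ taken by $d$. Build a network in which each point $v$ supplies one unit of flow. If $v$ has color $\chi$, it has an arc to the node $(j,\chi)$ whenever $d(a_j,v)\le r$. Each node $(j,\chi)$ has an arc to the node $j$ carrying the bounds for color $\chi$. Each node $j$ has an arc to the sink carrying the size bounds. Integral feasible flows correspond to valid clusterings with these centers and radius at most $r$. We return the best clustering over all members of $\cL$ and all $r$. Theorem~\ref{thm:list}, applied to an optimal valid clustering, gives the ratio. \qed
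\end{proof}

Constraints on the centers can be handled at the price of one more step. For the following problem the ratio obtained in polynomial time is $O(\log^* n)$~\cite{GW06}.

\begin{corollary}
Suppose that points have nonnegative opening costs, and that we may open at most $k$ centers of total cost at most $W$. The minimum radius can be $3$-approximated in time $2^{O(k)}\cdot\poly(n)$.
\end{corollary}
\begin{proof}
For each value $R$ taken by $d$ and each $F\in\cL_R$, compute a cheapest set $S$ that $R$-covers $F$. Dynamic programming over the subsets of $F$ does this in time $2^k\cdot\poly(n)$, and we may take $|S|\le|F|\le k$. Return the best of the sets $S$ that have cost at most $W$. For the optimal radius $R$, some $F\in\cL_R$ $2R$-covers $V$. The optimal centers $R$-cover $F$, so the corresponding $S$ has cost at most $W$. By~\eqref{eq:tri}, it $3R$-covers $V$. \qed
\end{proof}

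\section{General Norms of the Radii}\label{sec:norm}

We now allow the clusters to have different radii. Fix an optimal solution with centers $o_1,\ldots,o_k$ and radii $r_1^\star\ge\cdots\ge r_k^\star$. We first guess the radii approximately, in the standard way (see, e.g.,~\cite{BLS23}).

\begin{lemma}\label{lem:radii}
One can enumerate $2^{O(k\log(k/\eps))}\cdot n^2$ sequences $r_1\ge\cdots\ge r_k$, one of which satisfies $r_j\ge r_j^\star$ for all $j$ and $f(r)\le(1+2\eps)f(r^\star)$.
\end{lemma}
\begin{proof}
We may assume that $r_1^\star$ is a value taken by $d$, and we try all such values. Let $M=\lceil\log_{1+\eps}(k/\eps)\rceil$. We enumerate all nonincreasing sequences of length $k$ over the values $r_1^\star(1+\eps)^{-i}$ with $0\le i\le M$. There are at most $(M+1)^k$ of them. Consider the one in which $r_j$ is the smallest such value that is at least $r_j^\star$. Then $r_j\le(1+\eps)r_j^\star+\eps r_1^\star/k$. Moreover, $f(1,\ldots,1)\le k\,f(1,0,\ldots,0)$ and $r_1^\star f(1,0,\ldots,0)\le f(r^\star)$. Together with monotonicity and the triangle inequality for $f$, these give the bound. \qed
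\end{proof}

Suppose from now on that we have this sequence, so that the balls $B(o_j,r_j)$ cover $V$. For $j=1,\ldots,k$ in turn, the algorithm chooses a point $a_j$ and a radius $\rho_j$. We want it to maintain the following property.

\medskip
\noindent{\bf Invariant:} $B(o_i,r_i)\subseteq B(a_i,\rho_i)$ for every index $i$ processed so far.
\medskip

The ball for $j$ is either new, with radius proportional to $r_j$, or an enlargement of the ball for an earlier index $i$. In the second case we call $i$ the {\em parent} of $j$. The indices thus form a forest. All balls in one tree have the same center, so we only pay for the largest ball of each tree.

\subsection{Algorithm Description}

Algorithm~\ref{alg:norm} has a parameter $c$, which is $1$ for the sum of radii and $2$ for a general norm. The set $I_j$ consists of the indices whose radius exceeds $c\,r_j$. Since the radii are sorted, all these indices precede $j$. In line~\ref{l:prune} we delete the points in the balls built for $I_j$. In line~\ref{l:cover} we greedily cover the remaining points with balls of radius $c\,r_j$. We then branch on whether $o_j$ was deleted, and on the ball that contains it. We explore all branches for all sequences from Lemma~\ref{lem:radii}, and return the best solution that is output.

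\begin{algorithm}[ht]
\caption{One branch of the algorithm for a norm of the radii.}\label{alg:norm}
{\bf Input:} $(V,d)$, radii $r_1\ge\cdots\ge r_k$ and a parameter $c\in\{1,2\}$.\;
\For{$j=1,\ldots,k$}{
  Let $I_j:=\{i\in[k]: r_i>c\,r_j\}$ and $Q_j:=V\setminus\bigcup_{i\in I_j}B(a_i,\rho_i)$.\label{l:prune}\;
  Let $T_j:=\greedy(w,c\,r_j,\lfloor k\ln n\rfloor+1)$, where $w$ is the indicator of $Q_j$.\label{l:cover}\;
  Branch on one of the following choices:\;
  \quad(i) Pick $i\in I_j$ as the parent of $j$. Set $a_j:=a_i$ and $\rho_j:=\rho_i+r_j$.\;
  \quad(ii) Pick $a\in T_j$ and make $j$ a root. Set $a_j:=a$ and $\rho_j:=(1+c)r_j$.\;
}
For each root $i$, let $\hat\rho_i$ be the largest $\rho_j$ in the tree of $i$.\;
{\bf Output} the balls $B(a_i,\hat\rho_i)$ of the roots $i$ if they cover $V$.\;
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:inv}
Some branch maintains the invariant throughout. This branch outputs a solution.
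\end{lemma}
\begin{proof}
Assume that the invariant holds for all $i<j$. There are two cases.

Suppose that $o_j\notin Q_j$. Then $o_j\in B(a_i,\rho_i)$ for some $i\in I_j$, and we take choice~(i) with this $i$. By~\eqref{eq:tri}, $B(o_j,r_j)\subseteq B(a_i,\rho_i+r_j)$.

Suppose that $o_j\in Q_j$. By the invariant, $Q_j$ is disjoint from $B(o_i,r_i)$ for every $i\in I_j$. So $Q_j$ is covered by the balls $B(o_i,r_i)$ with $i\notin I_j$, each of which has radius at most $c\,r_j$. By Lemma~\ref{lem:greedy}, the number of points of $Q_j$ that are not $c\,r_j$-covered by $T_j$ is less than $e^{-\ln n}\cdot n=1$. Hence $d(a,o_j)\le c\,r_j$ for some $a\in T_j$, and we take choice~(ii) with this $a$. By~\eqref{eq:tri}, $B(o_j,r_j)\subseteq B(a,(1+c)r_j)$.

At the end, each $B(o_j,r_j)$ lies in $B(a_j,\rho_j)$, which lies in the ball of the root of $j$. The balls of the roots therefore cover $V$. \qed
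\end{proof}

\begin{lemma}\label{lem:cost}
Set $\hat\rho_j=0$ for the indices $j$ that are not roots. On every branch the following holds. If $c=1$, then $\sum_j\hat\rho_j\le2\sum_jr_j$. If $c=2$, then $\hat\rho_j\le4r_j$ for all $j$.
\end{lemma}
\begin{proof}
Let $i=j_0,j_1,\ldots,j_\ell$ be a path that starts at a root $i$ and goes from parents to children. Then
\[
\rho_{j_\ell}=(1+c)r_i+r_{j_1}+\cdots+r_{j_\ell}.
\]
If $c=1$, this is at most twice the sum of the $r_j$ in the tree of $i$. The trees are disjoint, so the first claim follows. If $c=2$, the radius $r_j$ of a child is less than half that of its parent. So $\rho_{j_\ell}\le3r_i+r_i(\frac12+\frac14+\cdots)=4r_i$. \qed
\end{proof}

For each $j$ there are at most $(k-1)+(k\ln n+1)=k(1+\ln n)$ choices. By~\eqref{eq:exp}, the number of branches is at most $k^k(1+\ln n)^k\le k^k\cdot k!\cdot en$. Lemmas~\ref{lem:radii},~\ref{lem:inv} and~\ref{lem:cost} give the ratio $2(1+2\eps)$ for the sum and the ratio $4(1+2\eps)$ for a general norm. Replacing $\eps$ by $\eps/8$ proves Theorem~\ref{thm:norm}.

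\section{Hardness of Approximation for Asymmetric $k$-Center}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. By the sparsification lemma~\cite{IPZ01}, the randomized Exponential Time Hypothesis implies that no bounded-error randomized algorithm decides 3-SAT on formulas with $m$ clauses in time $2^{o(m)}$. Such a formula has size $N=O(m\log m)$. We assume throughout that $N$ is sufficiently large.

A {\em label cover} instance is a bipartite graph $(U\cup W,E)$ with alphabets $\Sigma$ and $\Sigma'$ and a map $\pi_e:\Sigma\to\Sigma'$ for each edge $e$. A labeling $\lambda$ gives each vertex of $U$ a label in $\Sigma$ and each vertex of $W$ a label in $\Sigma'$. It satisfies $e=(u,w)$ if $\pi_e(\lambda(u))=\lambda(w)$. The {\em value} of the instance is the largest fraction of edges that a labeling satisfies. We use the following result.

\begin{theorem}[Bafna, Minzer and Vyas~\cite{BMV25}]\label{thm:pcp}
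For every $\delta>0$ there are a constant $C$ and a polynomial time algorithm that maps a 3-SAT formula of size $N$ to a label cover instance with at most $N\log^CN$ edges and alphabets of size $O_\delta(1)$. The value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise.
\end{theorem}

We first turn label cover into a sparse instance of hypergraph vertex cover. As in Dinur et al.~\cite{DGKR05}, the vertices come from a biased long code. We do not restrict the size of the hyperedges, which makes the analysis short. Hyperedges are counted with multiplicity, and a {\em vertex cover} is a set of vertices that meets every hyperedge.

\begin{lemma}\label{lem:hyper}
For every integer $D\ge2$ there are positive integers $A$ and $C$ and a randomized algorithm with the following properties. Given a 3-SAT formula of size $N$ and an integer $K\ge N\log^CN$, it outputs in time $\poly(K)$ a hypergraph $(X,\cE)$ with $DK\le|X|\le2DK$ and $1\le|\cE|\le AK$.
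\begin{enumerate}
\item[(a)] If the formula is satisfiable, the hypergraph has a vertex cover of size at most $2K$.
\item[(b)] If it is not, then with probability at least $1-2^{-K}$, every $Y\subseteq X$ with $|Y|\ge K$ contains at least $K$ hyperedges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=1/(4D)$, $\ell=D\ln(4D)$ and $\delta=\eta^2/(2\ell^2)$. Apply Theorem~\ref{thm:pcp} with this $\delta$. Let $\Gamma$ be the set of all functions $\Sigma\to\{0,\ldots,D-1\}$, and let $q=|\Gamma|$, which is bounded by a constant. We choose $C$ large enough that $K\ge q|E|$.

\smallskip\noindent{\em Vertices.}
Let $s=\lceil DK/(q|E|)\rceil$. For each $u\in U$ we create $s\cdot\deg(u)$ {\em blocks}, which are {\em owned} by $u$. There are $s|E|$ blocks in total. The vertex set $X$ consists of all pairs $(b,\gamma)$, where $b$ is a block and $\gamma\in\Gamma$. Thus $DK\le|X|\le DK+q|E|\le2DK$. For $F\subseteq\Gamma$ define
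\[
\lst(F)=\{\sigma\in\Sigma:\gamma(\sigma)\ne0\text{ for all }\gamma\in F\}.
\]
Counting the functions that are nonzero on $\lst(F)$ shows that
\begin{equation}\label{eq:list}
|F|\le q\,(1-1/D)^{|\lst(F)|}.
\end{equation}

\noindent{\em Hyperedges.}
A random {\em test} $(b,e,b',e')$ is drawn as follows. Choose $w\in W$ with probability $\deg(w)/|E|$. Choose independent uniform edges $e=(u,w)$ and $e'=(u',w)$ at $w$. Then choose independent uniform blocks $b$ and $b'$ owned by $u$ and $u'$, respectively. Note that $b$ is uniform over all blocks, and that given $w$, the pairs $(b,e)$ and $(b',e')$ are independent and identically distributed.

We draw $T=256D^2(2D+1)K$ independent tests. For each of them, and for all $F,F'\subseteq\Gamma$ such that
\begin{equation}\label{eq:incons}
\pi_e(\lst(F))\cap\pi_{e'}(\lst(F'))=\emptyset,
\end{equation}
we add the hyperedge $(\{b\}\times F)\cup(\{b'\}\times F')$. Each test adds at most $4^q$ hyperedges, and it adds at least one because $\lst(\Gamma)=\emptyset$. So $1\le|\cE|\le AK$ for a constant $A$.

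\smallskip\noindent{\em Proof of (a).}
Let $\lambda$ satisfy all edges. Let $Z$ be the set of vertices $(b,\gamma)$ such that $\gamma(\lambda(u))=0$, where $u$ is the owner of $b$. Then $|Z|=|X|/D\le2K$. If $Z$ missed a hyperedge as above, we would have $\lambda(u)\in\lst(F)$ and $\lambda(u')\in\lst(F')$. Then $\lambda(w)$ would lie in the intersection in~\eqref{eq:incons}, a contradiction.

\smallskip\noindent{\em Proof of (b).}
Fix $Y\subseteq X$ with $|Y|\ge K$, so that $|Y|\ge2\eta|X|$. For a block $b$ let $Y_b=\{\gamma:(b,\gamma)\in Y\}$, and call $b$ {\em heavy} if $|Y_b|\ge\eta q$. At least an $\eta$ fraction of the blocks are heavy. By~\eqref{eq:list}, every heavy block has $|\lst(Y_b)|\le\ell$. Let $p_w$ be the probability that $b$ is heavy given $w$. Both blocks of a random test are heavy with probability $\mathbb{E}[p_w^2]\ge(\mathbb{E}[p_w])^2\ge\eta^2$.

Call a test {\em consistent} if both its blocks are heavy and $\pi_e(\lst(Y_b))$ meets $\pi_{e'}(\lst(Y_{b'}))$. We claim that a random test is consistent with probability at most $\ell^2\delta$. To see this, consider the following random labeling, in which different vertices make their choices independently. Each non-isolated $u\in U$ picks a uniform block $b$ that it owns, and takes a uniform label from $\lst(Y_b)$. Each non-isolated $w\in W$ picks a uniform edge $e'=(u',w)$, a uniform block $b'$ owned by $u'$ and a uniform $\sigma'\in\lst(Y_{b'})$, and takes the label $\pi_{e'}(\sigma')$. A vertex that is isolated or meets an empty list takes an arbitrary label. For a uniform edge $e=(u,w)$, the tuple $(b,e,b',e')$ formed from the choices of $u$ and $w$ is distributed as a random test. If this test is consistent, then $e$ is satisfied with probability at least $1/\ell^2$. Since the value is at most $\delta$, the claim follows.

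Thus, with probability at least $\eta^2-\ell^2\delta=\eta^2/2$, a random test satisfies~\eqref{eq:incons} with $F=Y_b$ and $F'=Y_{b'}$. Each such test adds a hyperedge contained in $Y$. By the Chernoff bound, fewer than $T\eta^2/4$ of our $T$ tests are of this kind with probability at most $e^{-T\eta^2/16}=e^{-(2D+1)K}$. Since $T\eta^2/4\ge K$, a union bound over the at most $2^{2DK}$ sets $Y$ proves~(b). \qed
\end{proof}

We now stack these hypergraphs in layers, following~\cite{CGH05}. Fix an integer $t>\alpha$. Let $D_1=2t+1$. For $i=1,\ldots,t$, let $A_i$ and $C_i$ be the constants of Lemma~\ref{lem:hyper} for $D_i$, and let $D_{i+1}=(2t+1)A_i$. All these numbers depend only on $t$. Given a formula of size $N$, set
\[
C=\max_iC_i,\qquad K=\lceil N\log^CN\rceil,\qquad k=2tK.
\]
For each $i\in[t]$, construct a hypergraph $(X_i,\cE_i)$ by Lemma~\ref{lem:hyper} with parameters $D_i$ and $K$. For $i<t$ we have $|X_{i+1}|\ge(2t+1)A_iK\ge(2t+1)|\cE_i|$. So we can assign a hyperedge $\phi(x)\in\cE_i$ to each $x\in X_{i+1}$ in such a way that every hyperedge is assigned to at least $2t+1$ vertices.

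The point set $V$ is the disjoint union of $X_1,\ldots,X_t$ and one more point $z$. We define a directed graph on $V$. It has an arc from $z$ to every point of $X_1$. For $i<t$ and $x\in X_{i+1}$, it has an arc from every point of $\phi(x)\subseteq X_i$ to $x$. Let $d(u,v)$ be the minimum of $t$ and the length of a shortest directed path from $u$ to $v$. This function satisfies the triangle inequality, and $|V|=O(K)$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then some set of at most $k$ points $1$-covers $V$.
\end{lemma}
\begin{proof}
Take $z$ together with a vertex cover of size at most $2K$ of each of the first $t-1$ hypergraphs. These are at most $1+2(t-1)K\le k$ points. The point $z$ covers itself and $X_1$. Each $x\in X_{i+1}$ is covered by a point of the $i$th vertex cover that lies in $\phi(x)$. \qed
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then with probability at least $1-t\,2^{-K}$, every set $S$ of at most $k$ centers has radius $t$.
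\end{lemma}
\begin{proof}
With the stated probability, property~(b) of Lemma~\ref{lem:hyper} holds for all $t$ hypergraphs. Given $S$, define
\[
Y_1=X_1\setminus S,\qquad Y_{i+1}=\{x\in X_{i+1}\setminus S:\phi(x)\subseteq Y_i\}.
\]
We show by induction that $|Y_i|\ge K$ for all $i\in[t]$. First, $|Y_1|\ge(2t+1)K-k=K$. If $|Y_i|\ge K$, then $Y_i$ contains at least $K$ hyperedges. These are assigned to at least $(2t+1)K$ points of $X_{i+1}$, of which at most $k$ lie in $S$. So $|Y_{i+1}|\ge K$.

Now take $x\in Y_t$. All in-neighbors of a point of $Y_{i+1}$ lie in $Y_i$, and the only in-neighbor of a point of $Y_1$ is $z$. No $Y_i$ meets $S$. Hence any directed path from $S$ to $x$ starts at $z$ and has length $t$. It follows that $d(u,x)=t$ for every $u\in S$. \qed
\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an $\alpha$-approximation algorithm distinguishes satisfiable from unsatisfiable formulas with bounded error. Let $c=C+2$. Since $N\le k=O(N\log^CN)$, we have $k/\log^ck=O(N/\log^2N)=o(m)$. An algorithm with running time $2^{k/\log^ck}\cdot\poly(n)$ would therefore decide 3-SAT in time $2^{o(m)}$. This proves Theorem~\ref{thm:hard}.

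\end{document}
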